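# Catalan intervals and uniquely sorted permutations via descent words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant proved that uniquely sorted permutations avoiding various patterns are equinumerous with the intervals of five Catalan posets. We give a short, self-contained, bijective proof of the whole theorem. The main new observation is that a 231-avoiding permutation $\pi$ is uniquely sorted exactly when the descent words of $\pi^{-1}$ and $\pi$ form a Tamari interval. This follows from a pigeonhole count. The other four cases are read from the same words.

## 1. Introduction

West's stack-sorting map is defined by $s(\varnothing)=\varnothing$ and $s(LmR)=s(L)s(R)m$, where $m$ is the largest entry. A permutation is *uniquely sorted* if it has exactly one preimage under $s$. Let $\mathcal U_n(\tau,\dots)$ be the set of uniquely sorted permutations in $S_n$ that avoid the patterns $\tau,\dots$.

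We read words in $U,D$ as paths that start at height $0$ and take steps $+1,-1$. A word is *ballot* if it never goes below $0$, and *Dyck* if it also ends at $0$. Write $|A|$ for the semilength of a Dyck word $A$. An *arch* of a word is a factor (consecutive subword) $UAD$ with $A$ Dyck. For a Dyck word $P$, let $d_t(P)$ be the semilength of the arch that ends with the $t$-th $D$.

The five posets are the lattice $\mathrm{NC}_k$ of noncrossing partitions of $[k]$ under refinement, and the following four orders on Dyck words of semilength $k$.

- *Stanley:* $P\le_S Q$ if $P$ lies weakly below $Q$.
- *Tamari:* $P\le_T Q$ if $d_t(P)\le d_t(Q)$ for all $t$.
- *Pallo:* $P\le_T Q$, and $d_t(P)=d_t(Q)$ unless the $t$-th $D$ of $P$ ends at height $0$.
- *Antichain:* $P=Q$.

These are the definitions of [1], with all paths reflected from left to right. An *interval* is a pair $x\le y$.

**Theorem (Defant [1]).** *Let $k\ge0$ and $n=2k+1$. There are bijections between*

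1. *$\mathcal U_n(312)$ and the Stanley intervals of semilength $k$;*
2. *each of $\mathcal U_n(231)$ and $\mathcal U_n(132)$, and the Tamari intervals of semilength $k$;*
3. *$\mathcal U_n(312,1342)$ and the intervals of $\mathrm{NC}_k$;*
4. *each of $\mathcal U_n(321)$, $\mathcal U_n(132,231)$, $\mathcal U_n(132,312)$ and $\mathcal U_n(231,312)$, and the antichain intervals, that is, the Dyck words of semilength $k$;*
5. *$\mathcal U_n(231,4132)$ and the Pallo intervals of semilength $k$.*

### Earlier proofs

The proof in [1] starts from canonical hook configurations and a characterization of uniquely sorted permutations quoted from [2]. It then uses different machinery for each poset.

| Part | Proof in [1] | Proof here |
|---|---|---|
| 1 | Matrices with prescribed row and column sums, and an energy argument | A classical encoding |
| 2 | Four families of sliding operators, a deficiency statistic, and two long analyses of plots | A pigeonhole count |
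| 3 | Generating trees, with three families of operations on hook configurations | Insert one letter per run |
| 5 | A two-stage decomposition, a functional equation, and the count of Aval and Chapoton [12] | Cut into direct summands |

Defant [3] later generalized part 1 using the same matrix lemma, and proved an analogue of part 2 by generating functions. Sankar [4] made that analogue bijective by developing the sliding operators further. Mularczyk [5] gave direct proofs for two of the classes in part 4. I know of no simpler proofs of parts 1, 2, 3 or 5.

### What is new

The *descent word* $w(\pi)$ of $\pi\in S_n$ has length $n-1$. Its $i$-th letter is $U$ if $\pi_i>\pi_{i+1}$ and $D$ otherwise, so descents are *up* steps. Put
$$\Phi(\pi)=\bigl(w(\pi^{-1}),\,w(\pi)\bigr).$$

We show that $\Phi$ itself is a bijection from $\mathcal U_n(231)$ to the Tamari intervals. To my knowledge this statement, its proof, and the proofs of parts 3 and 5 are new. Part 5 was previously proved by generating functions.

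The remaining ingredients are known, and we prove them here as well.

- Lemma 1 restates the tree description of Defant, Engen and Miller [2], which builds on Bousquet-Mélou [6]. Related parenthesis matchings appear in [4, 7].
- Lemma 2 is classical; see Stump [8]. Its greedy proof is in the style of Simion and Schmidt [9].
- The map $\theta$ in Section 4 is Defant's [1, 10].
- Section 6 essentially follows [1, 5]. Mularczyk also used lattice paths for classes related to part 3.
- The intervals in parts 3 and 5 were first counted in [11] and [12].

Sections 2–7 prove the theorem without using any result from these papers. Section 8 is a supplement that compares our maps with those of [1].

## 2. Recognizing uniquely sorted permutations

A *run* of $\pi$ is a maximal decreasing factor. The entry $\pi_{i+1}$ is a *descent bottom* if $\pi_i>\pi_{i+1}$, and an *ascent top* otherwise. Call $(i,j)$ a *hook* of $\pi$ if letters $i,\dots,j-1$ of $w(\pi)$ form an arch. The hook *rises* if $\pi_i<\pi_j$.

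**Lemma 1.** *A nonempty permutation $\pi$ is uniquely sorted if and only if $w(\pi)$ is Dyck and every hook rises. In that case $\pi_j=\max(\pi_i,\dots,\pi_j)$ for every hook $(i,j)$.*

*Proof.* Send $LmR$ to the binary tree with root $m$ whose left and right subtrees are the trees of $L$ and $R$. This identifies the preimages of $\pi$ with the *$\pi$-trees*: the binary trees with postorder reading $\pi$ in which every child is smaller than its parent.

In postorder, a non-leaf comes immediately after one of its children. So $\pi_1$ and all descent bottoms are leaves of every $\pi$-tree. Call a $\pi$-tree *tight* if it has no other leaves and is *full*, meaning that no vertex has exactly one child.

*A $\pi$-tree that is not tight is not the only $\pi$-tree.* If some vertex has one child, move that child to the other side. Otherwise the tree is full and has a leaf $\pi_{i+1}>\pi_i$. Since $\pi_i$ is not followed by its parent, it is a left child, and $\pi_{i+1}$ is the first vertex of its sibling's subtree. Detach $\pi_i$ with its subtree and make it a child of $\pi_{i+1}$. Both moves give another $\pi$-tree.

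*A tight $\pi$-tree is the only $\pi$-tree.* A binary tree with $n$ vertices has at most $(n+1)/2$ leaves, with equality exactly when it is full. So if one $\pi$-tree is tight, all are. Encode a full tree by listing its vertices in postorder, omitting the first, and writing $U$ for a leaf and $D$ for a non-leaf. This code satisfies
$$c(T)=c(T_{\rm left})\,U\,c(T_{\rm right})\,D,$$
so it is a bijection from unlabelled full trees to Dyck words. A full $\pi$-tree is tight exactly when its code is $w(\pi)$. Hence there is at most one tight $\pi$-tree.

Thus $\pi$ is uniquely sorted if and only if $w(\pi)$ is Dyck and the full tree with this code, labelled by $\pi$ in postorder, is a $\pi$-tree. By the displayed recursion, its non-leaves correspond to the hooks $(i,j)$: the vertex $\pi_j$ has left child $\pi_i$ and right subtree $\pi_{i+1}\cdots\pi_{j-1}$. Its right child $\pi_{j-1}$ is automatically smaller, because letter $j-1$ is $D$. Both assertions follow. ∎

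In a 312-avoider, every ascent top exceeds all earlier entries, so every hook rises. This gives:

**Corollary.** *A 312-avoider $\pi$ is uniquely sorted if and only if $w(\pi)$ is Dyck.*

## 3. Stanley intervals

Number the runs of $\pi$ by $0,\dots,r$, and let $m_t$ be the last entry of run $t$.

**Lemma 2.** *The map $\Phi$ is a bijection from the 231-avoiders in $S_n$ to the pairs $(P,Q)$ of paths of length $n-1$ that have the same endpoint and have $P$ weakly below $Q$. For such a permutation, $m_t$ is the least entry in runs $t,\dots,r$, and the $t$-th $D$ of $P$ is letter $m_t-1$.*

*Proof.* Let $\pi$ avoid 231. An entry immediately followed by a larger one is smaller than everything to its right. So the right-to-left minima are exactly $1=m_0<\dots<m_r$.

A value $v\ge2$ is a right-to-left minimum exactly when $v-1$ is to its left, since $v-1$, $v$ and a later smaller entry would form 231. Also, $v-1$ is to the left of $v$ exactly when letter $v-1$ of $P$ is $D$. So the $D$'s of $P$ are at positions $p_t=m_t-1$ for $1\le t\le r$.

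Let the $D$'s of $Q$ be at $q_1<\dots<q_r$, and put $p_0=q_0=0$ and $q_{r+1}=n$. Run $t$ occupies the positions $(q_t,q_{t+1}]$. All values below $m_t$ precede it, so $p_t\le q_t$. These inequalities say that $P$ lies weakly below $Q$.

Conversely, given $(P,Q)$, put $m_t=p_t+1$ and fill the positions from right to left. At each position in $(q_t,q_{t+1}]$, place the least unused value that is at least $m_t$. One exists, because there are $n-p_t$ values at least $m_t$ and only $n-q_t$ positions after $q_t$. The result has the prescribed runs and right-to-left minima.

It avoids 231. Indeed, if $b,c,a$ formed 231 with $c$ in run $t$, then $b>a\ge m_t$ would have been available when the larger value $c$ was placed. Any other permutation with these runs and minima must at some step skip an available $b>m_t$ for a larger $c$, and then $b,c,m_t$ form 231. ∎

**Proof of part 1.** A permutation avoids 312 exactly when its inverse avoids 231. A path that lies weakly above a Dyck path and has the same endpoint is Dyck. So Lemma 2 and the Corollary show that
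$$\pi\mapsto\Phi(\pi^{-1})=(w(\pi),w(\pi^{-1}))$$
is a bijection from $\mathcal U_n(312)$ to the Stanley intervals. ∎

## 4. Tamari intervals

Let $Q$ be a Dyck word of semilength $k$, and put $t^*=t-d_t(Q)$. Let $P$ be any word with $k$ letters $U$ and $k$ letters $D$. Let $y_t$ be the height of $P$ after its $t$-th $D$, with $y_0=0$.

**Lemma 3.** *$P$ is Dyck and $P\le_TQ$ if and only if*
$$y_{t^*}\le y_t\qquad\text{for }1\le t\le k.\tag{$*$}$$

*Proof.* If $P$ is Dyck, then $t'=t-d_t(P)$ is the largest $u<t$ with $y_u\le y_t$. Indeed, the $D$'s numbered strictly between $t'$ and $t$ lie inside the $t$-th arch and end above $y_t$. Only $U$'s separate the $t'$-th $D$ (or the origin) from the start of that arch.

If $(*)$ holds, induction gives $y_t\ge0$ for all $t$, so $P$ is Dyck. Then $t^*\le t'$ for all $t$, which means $P\le_TQ$.

Conversely, let $P\le_TQ$. For $t^*<u\le t$, the $u$-th arch of $Q$ lies within the $t$-th, so $t^*\le u^*\le u'<u$. Iterating $u\mapsto u'$ from $t$ therefore reaches $t^*$, and $y_u$ never increases on the way. ∎

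Note also that $P\le_TQ$ implies $P\le_SQ$. The height of a Dyck word after its $t$-th $D$ is the number of open arches, namely $\#\{u>t:u-d_u<t\}$, and this is monotone in the $d_u$.

**Proposition.** *$\Phi$ is a bijection from $\mathcal U_n(231)$ to the Tamari intervals.*

*Proof.* Let $\pi$ avoid 231, and suppose $\Phi(\pi)=(P,Q)$ with $Q$ Dyck. By Lemmas 1–3 and the preceding note, it suffices to show that $\pi$ is uniquely sorted if and only if $(*)$ holds.

Let $(i,j)$ be the hook whose arch ends with the $t$-th $D$ of $Q$. Then position $i$ is in run $t^*$, position $j$ is in run $t$, and $j-i=2(t-t^*)$. Lemma 2 gives $y_u=m_u-1-2u$. So the inequality $y_{t^*}\le y_t$ says exactly that
$$V=\{v:\ m_{t^*}\le v<m_t\}$$
has at least $j-i$ elements.

Suppose $\pi$ is uniquely sorted. Each of $\pi_i,\dots,\pi_{j-1}$ is less than $\pi_j$ by Lemma 1. Each is therefore less than $m_t$, since otherwise it would form 231 with $\pi_j$ and $m_t$. Each is also at least $m_{t^*}$. These are $j-i$ elements of $V$, so $(*)$ holds.

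Suppose instead that $\pi$ is not uniquely sorted, and choose a hook $(i,j)$ that does not rise. Every $v\in V$ satisfies $v<m_t\le\pi_j<\pi_i$. So $v$ is not at position $i$ or at any position $\ge j$. Nor is it to the left of position $i$, since then $v,\pi_i,m_{t^*}$ would form 231. Only $j-i-1$ positions remain, so $(*)$ fails. ∎

For example, $\pi=5214367$ has inverse $3254167$, so $\Phi(\pi)=(UDUUDD,\,UUDUDD)$. The two $d$-sequences are $(1,1,2)\le(1,1,3)$.

**Proof of part 2.** It remains to treat 132. The permutation $LnR$ avoids 132 exactly when $L$ and $R$ do and $L$ lies entirely above $R$. It avoids 231 exactly when $L$ and $R$ do and $L$ lies entirely below $R$. So we get a bijection $\theta$ from 132-avoiders to 231-avoiders by giving $L$ the low values instead of the high ones, and recursing in $L$ and $R$.

A factor either contains $n$ or lies within $L$ or $R$. By induction, $\theta$ preserves the position of the maximum of every factor, and in particular preserves $w$. By Lemma 1 it maps $\mathcal U_n(132)$ onto $\mathcal U_n(231)$. ∎

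## 5. Noncrossing partition intervals

A *ternary word of size $k$* has $k$ letters $U$ and $2k$ letters $D$, and each of its prefixes has at most twice as many $D$'s as $U$'s. A nonempty ternary word factors uniquely as $UW_1DW_2DW_3$ with each $W_i$ ternary: count $U$ as $+2$, and cut at the first visits to heights $1$ and $0$ after the first step.

**Proof of part 3.** We match both sides with ternary words.

*Permutations.* We claim that $\pi$ avoids 312 and 1342 if and only if no entry $z$ lies in value between two entries of earlier runs. In an occurrence of either pattern, the first two entries are separated from the last by an ascent, so the last entry is such a $z$.

Conversely, let $\pi$ avoid 312, and let $a<z<b$ with $a,b$ in earlier runs than $z$. Then $a$ precedes $b$. The first entry $c$ of the run of $z$ is an ascent top, so $c>b$. Hence $a,b,c,z$ form 1342. This proves the claim.

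So each run after the first consists of $h\ge1$ entries above all earlier runs, followed by $l\ge0$ entries below all earlier runs. These numbers and the length of the first run can be chosen freely, and they determine $\pi$.

Such a run contributes $DU^{h-1}U^l$ to $w(\pi)$. Replace this by $DU^{h-1}DU^l$ for every run after the first, and call the result $W(\pi)$. Then $W$ is a bijection from the nonempty permutations avoiding 312 and 1342 to the words with an even number of $D$'s.

Deleting every second $D$ recovers $w(\pi)$. A prefix of $W(\pi)$ with $u$ letters $U$ and $e$ letters $D$ then becomes a prefix of height $u-\lceil e/2\rceil$. This is nonnegative exactly when $e\le2u$. By the Corollary, $W$ maps $\mathcal U_n(312,1342)$ bijectively onto the ternary words of size $k$.

*Intervals.* Let $\rho\le\kappa$ in $\mathrm{NC}_k$ with $k\ge1$. Let $a\le b$ be the largest elements of the blocks containing $1$ in $\rho$ and $\kappa$, respectively. Restrict the pair $(\rho,\kappa)$ to the three possibly empty segments $(1,a]$, $(a,b]$ and $(b,k]$.

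A block of $\kappa$ not containing $1$ lies in one segment, since it cannot cross $\{1,a,b\}$. The same holds for $\rho$, since such a block cannot cross $\{1,a\}$ and lies within a block of $\kappa$. So we can recover $(\rho,\kappa)$ by placing the three restrictions side by side after the singleton $\{1\}$, then merging the blocks of $1,a$ in $\rho$ and the blocks of $1,a,b$ in $\kappa$.

This construction works for any three intervals. It preserves refinement, and it creates no crossing because each block merged with $\{1\}$ contains the last element of its segment. Thus intervals of size $k$ correspond to triples of intervals of total size $k-1$. Encoding the triple recursively as $UW_1DW_2DW_3$ gives a bijection with ternary words. ∎

## 6. Antichain intervals

**Proof of part 4.** We give a bijection from each class to Dyck words.

*Avoiding 312 and one of 132, 231.* A permutation avoids 312 and 132 exactly when each entry is above all earlier entries or below all of them. It avoids 312 and 231 exactly when each run lies above all earlier runs; this is the case $l=0$ of Section 5. Each of these classes therefore contains exactly one permutation with any given descent word. By the Corollary, $w$ is the required bijection.

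*Avoiding 132 and 231.* These are the *V-shaped* permutations
$$\beta=\ell_a\cdots\ell_1\,1\,r_1\cdots r_b,\qquad \ell_1<\dots<\ell_a,\quad r_1<\dots<r_b.$$
Here $w(\beta)=U^aD^b$, and the hooks join $\ell_i$ to $r_i$ for $i\le\min(a,b)$. In $w(\beta^{-1})$, the $i$-th $U$ is letter $\ell_i-1$ and the $i$-th $D$ is letter $r_i-1$. So $\beta\mapsto w(\beta^{-1})$ is a bijection from V-shaped permutations to all words, and
$$w(\beta^{-1})\text{ is ballot}\iff b\le a\text{ and every hook of }\beta\text{ rises}.\tag{V}$$
By Lemma 1, $\beta$ is uniquely sorted exactly when $w(\beta^{-1})$ is Dyck.

*Avoiding 321.* If $\pi\in\mathcal U_n(321)$, then $w(\pi)$ is a Dyck word with no factor $UU$, so it is $(UD)^k$. The hooks give $\pi_1<\pi_3<\dots<\pi_n=n$. Since $\pi_{2i-1}>\pi_{2i}$, avoidance gives $\pi_2<\pi_4<\dots<\pi_{2k}$. For $v=1,\dots,2k$, write $U$ if $v$ is in an even position and $D$ otherwise. The inequalities $\pi_{2i}<\pi_{2i-1}$ say that this word is Dyck.

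Conversely, every Dyck word determines a permutation satisfying all these inequalities. It is a union of two increasing sequences, so it avoids 321. It has descent word $(UD)^k$ and rising hooks, so it is uniquely sorted. ∎

## 7. Pallo intervals

**Proof of part 5.** We match both sides with the tuples of Dyck words
$$(Z;A_1,\dots,A_m),\qquad |Z|=m,\qquad m+|A_1|+\dots+|A_m|=k.$$
These have generating function $C(xC(x))$, where $C$ is the Catalan series. We will use that inserting or deleting a Dyck factor does not affect whether a word is Dyck.

*Permutations.* If a 231-avoider starts with $v$, then the values below $v$ precede those above $v$. So it is uniquely a direct sum $\beta_0\oplus\dots\oplus\beta_m$ of blocks that each start with their maximum. (In a direct sum, each block lies above and to the right of the previous one.)

In both 231 and 4132 the first entry exceeds the last, so any occurrence in a direct sum lies within one block. A block that starts with its maximum avoids 4132 exactly when it avoids 132. Hence the permutations $\pi$ avoiding 231 and 4132 are precisely the direct sums of V-shaped blocks that start with their maximum.

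A V-shaped block $\beta$ starts with its maximum exactly when $w(\beta^{-1})$ is empty or ends in $U$. If all hooks of such a block rise, then $b\le a$: either $a=b=0$, or $\ell_a$ is the maximum and cannot start a hook. Hooks between different blocks always rise. By (V), all hooks of $\pi$ rise if and only if every $w(\beta_u^{-1})$ is ballot.

Cutting after its unmatched $U$'s, we write such a ballot word uniquely as a product of factors $AU$ with $A$ Dyck. For the block $\beta_u$, the number of factors is $e_u=a-b$. Now
$$w(\pi)=w(\beta_0)\,D\,w(\beta_1)\cdots D\,w(\beta_m).$$
Deleting $U^bD^b$ from each $w(\beta_u)=U^aD^b$ leaves
$$Z=U^{e_0}DU^{e_1}\cdots DU^{e_m}.$$
So $w(\pi)$ is Dyck exactly when $Z$ is. In that case there are $m$ factors $AU$ in all, and we list their Dyck words in order as $A_1,\dots,A_m$. The number of descents of $\pi$ is $m+\sum|A_i|$. Conversely, any tuple determines the blocks, since $Z$ says how many factors each one receives. By Lemma 1, this is the required bijection.

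*Intervals.* Write $P=UA_1D\cdots UA_mD$ with each $A_i$ Dyck. We claim that $(P,Q)$ is a Pallo interval if and only if $Q$ arises from a Dyck word $Z$ of semilength $m$ by inserting $A_i$ just before the $i$-th $D$, for every $i$.

In such a word $Q$, the $D$'s of $A_i$ have the same numbers and the same arches as in $P$. The arch of the next $D$ contains $A_i$. So $(P,Q)$ is a Pallo interval.

Conversely, let $(P,Q)$ be a Pallo interval. Suppose $UA_iD$ ends with the $t$-th $D$ of $P$, and let $UBD$ be the arch that ends with the $t$-th $D$ of $Q$. By the definition of the order, $|B|\ge|A_i|$ and the sequence $d(A_i)$ is a suffix of $d(B)$. This forces $A_i$ to be a suffix of $B$, by induction using the identity
$$d(XUYD)=\bigl(d(X),\,d(Y),\,|Y|+1\bigr)\qquad(X,Y\text{ Dyck}).$$
These $m$ factors of $Q$ are separated by the $m$ remaining $D$'s. Deleting them leaves the unique word $Z$ in the claim. ∎

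This completes the proof of the theorem.

## 8. Supplement: the maps of [1]

Up to reflection of paths, our map in part 1 is Defant's map $\Lambda\!\Lambda_k$. Our $\theta$ is his operator $\operatorname{swd}$ on 132-avoiders. His definitions give $\operatorname{swl}(\pi)=\theta(\pi^{-1})^{-1}$, so his Tamari map $\Lambda\!\Lambda_k\circ\operatorname{swl}$ is the reflection of $\pi\mapsto\Phi(\theta(\pi^{-1}))$. Its bijectivity follows from part 2 and the next fact.

**Lemma 4.** *$\mathcal U_n(132)$ is closed under taking inverses.*

*Proof.* Let $\pi$ avoid 132. Its left-to-right minima are $\pi_1$ and the descent bottoms. For each $j$, the entries weakly below and weakly to the left of $\pi_j$ form a factor $F_j=\pi_a\cdots\pi_j$, and $\pi_a$ is a left-to-right minimum. Consider this condition:

> There are $k+1$ left-to-right minima, and they form a strict majority of every $F_j$.

It is invariant under reflecting the plot of $\pi$ in the diagonal. So it suffices to show that it characterizes the uniquely sorted $\pi$. Let $h_i$ be the height of $w(\pi)$ after $i-1$ letters. The condition says that $h_n=0$ and that $h_a\le h_j$ for every $F_j$.

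Suppose this holds. Since $h_a$ is either $h_1=0$ or $h_{a-1}+1$, induction gives $h_j\ge0$, so $w(\pi)$ is Dyck. For a hook $(i,j)$ we have $a<j$, and $h_l>h_j$ for $i<l<j$. So $a\le i$, and the hook rises.

Conversely, let $\pi$ be uniquely sorted, so that $h_n=0$. From a position $l\in(a,j]$, step to $l-1$ if $\pi_l$ is a descent bottom, and otherwise step back along the hook ending at $l$. Hooks rise, so these steps stay in $F_j$. They lead from $j$ to $a$ without increasing the height, so $h_a\le h_j$. ∎
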